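\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\X}{{\cal X}}
\newcommand{\N}{{\cal N}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\D}{{\cal D}}
\newcommand{\F}{{\cal F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\title{The Quantum Equivalence Principle \\ in Terms of Absolutely
Convergent Path Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mensky's quantum equivalence principle writes the evolution of a particle in
an external field as a formal integral of a path-group representation over
flat paths. We obtain this integral, in real time and without time slicing, as
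a limit of absolutely convergent integrals, and we determine which stationary
Gaussian dampings of the flat paths can be used. A damping gives the correct
limit in every smooth external field with an essentially self-adjoint
Hamiltonian if and only if it obeys one inequality of Kramers--Kronig type.
The limit is then independent of the damping. On every complete Riemannian
manifold, for any spin, gauge field and square-integrable state, it is the
Schr\"odinger evolution with no scalar curvature term. Two versions are given
for indefinite signature. Damping the velocity by $|\om|^\al$ makes the integral
absolutely convergent for every $\al>1/2$, but the principle holds in all
fields precisely when $\al\le1$.
\end{abstract}

\section{Introduction}\label{intro}

A freely falling classical particle follows the Cartan development of a
straight line. Mensky \cite{Mensky} proposed a quantum counterpart of this
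fact. One develops every flat path $\xi$, forms the operator $V[\xi]$ of
transport along the result, and integrates $V[\xi]$ with the Feynman weight of
a free particle. The weight is the same for all gravitational and gauge
fields. Formally one obtains the covariant wave equation without DeWitt's
scalar curvature term \cite{DeWitt}.

In imaginary time the corresponding statement is a theorem \cite{AD}. In real
time the Feynman weight is not a measure \cite{Cameron}, and a regularization
is needed. Elworthy and Truman \cite{ET} proposed to define the integral
through oscillatory integrals over developed paths. Drago, Mazzucchi and
Moretti \cite{DMM} carried this out for compact Lie groups with bi-invariant
metrics and finite sums of eigenfunctions, and described the case of a general
manifold as open. Another idea, due to It\^o \cite{Ito} in flat space, is to
damp the rapid oscillations of the velocity by a Gaussian factor. This turns
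the weight into a true complex measure.

It will be shown here that the second idea realizes the quantum equivalence
principle in arbitrary smooth fields, provided the damping is suitably chosen,
and the suitable dampings will be found exactly. The most obvious one, the
square of the acceleration, is not among them: in some smooth non-Abelian
gauge field the integrals defined with it diverge. The last power law that
works has the form of dipole radiation damping.

\section{Development of curves and the flat-space measure}\label{mapping}

The path integral has two ingredients. The operator $V[\xi]$ carries the
external field, and the measure carries the regularization. Throughout,
$\eta$ is a diagonal $d\times d$ matrix with entries $\pm1$, and
$\hat f(\om)=\int e^{-i\om s}f(s)\,ds$.

1. By an {\em external field} we mean a manifold $\N$ with a smooth volume,
vector fields $X_1,\dots,X_d$ on it, a Hermitian vector bundle $E$ with a
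unitary connection $\nabla$, and a Hermitian matrix potential $W$. All these
are smooth. No completeness or growth condition is imposed. On
$C_c^\infty\subset\Hh=L^2(\N;E)$ put
\begin{equation}\label{BH}
B_a=\nabla_{X_a}+\tfrac12\dv X_a,\qquad
H=-\tfrac12\eta^{ab}B_aB_b+W .
\end{equation}
The $B_a$ are skew-symmetric. In the case considered in \cite{Mensky}, $\N$ is
the bundle of orthonormal frames of a pseudo-Riemannian space $\X$, and the
$X_a$ are the standard horizontal fields of the Levi-Civita connection. Their
divergences vanish.

Let $\xi:[0,t]\to\R^d$ be H\"older continuous with exponent $3/4$. Its
development from $n\in\N$ at time $s$ is the solution of the Young equation
$dn_r=X_a(n_r)\,d\xi^a_r$, $n_s=n$. Define
$$
(V_{s,s'}[\xi]\Psi)(n)=J(n)^{1/2}\,T(n)\,\Psi(n_{s'}).
$$
Here $J$ is the Jacobian of $n\mapsto n_{s'}$, and $T(n):E_{n_{s'}}\to E_n$ is
the ordered exponential of the connection and of $-iW$ along the curve. The
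right side is set to zero if the curve leaves all compact sets by time $s'$.
Thus $V_{s,s'}$ is a contraction of $\Hh$ and
$V_{s,s''}=V_{s,s'}V_{s',s''}$. With the notation $B_0=-iW$, $\xi^0_s=s$, it is
the ordered exponential of $\int\sum_{a=0}^dB_a\,d\xi^a$, earlier times
standing on the left. It extends the path-group representation of
\cite{Mensky} to these paths.

We use the following standard facts on Young equations \cite[Chs.~10, 11]{FV}.
For smooth compactly supported coefficients the solutions form a flow of
diffeomorphisms, with derivatives bounded uniformly in $0\le s\le s'\le t$.
The flow depends continuously on $\xi$ in any H\"older norm of exponent
greater than $1/2$. Moreover, uniformly on $\N$,
\begin{equation}\label{young}
V_{s,s'}\Psi=\Psi+\sum_{a=0}^d(\xi^a_{s'}-\xi^a_s)B_a\Psi
+O\big((s'-s)^{3/2}\|\Psi\|_{C^2}\big).
\end{equation}
The continuity and the expansion also hold for linear equations with constant
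matrices $B_a$.

2. A {\em damping} is a continuous even function $\gamma\ge0$ on $\R$ with
three properties. It vanishes exactly at $0$. For some $\al>1/2$ the ratio
$\gamma(\om)/|\om|^\al$ lies between two positive constants for large $|\om|$.
Finally,
$$
\frac1{\gamma-i}=\hat c\quad\mbox{for some }c\in L^1(\R).
$$
Every power $|\om|^\al$ with $\al>1/2$ is a damping, since then
$1/(\gamma-i)\in H^1(\R)$. The function $c=c_1+ic_2$ is even, $\int c=i$, and
\begin{equation}\label{q}
\hat c_2=q:=\frac1{1+\gamma^2},\qquad
\hat c_1=\frac{\gamma}{1+\gamma^2}=\sqrt{q(1-q)} .
\end{equation}

The damped Feynman weight for the velocity $v=\dot\xi$ is
\begin{equation}\label{weight}
\exp\Big(\frac i2\int\eta_{ab}v^av^b\,ds
-\frac12\sum_{a=1}^d\int\gamma(\e\om)\,|\hat v^a(\om)|^2\,\frac{d\om}{2\pi}\Big).
\end{equation}
For $\e=0$ it is the weight of \cite{Mensky}, up to the normalization of time
and the sign convention for $\eta$. Inverting the quadratic form, we find that
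the covariance of $v^a$ is $c^a_\e(s)=\e^{-1}c(s/\e)$ if $\eta_{aa}=1$, and the
complex conjugate of this if $\eta_{aa}=-1$. The next lemma gives the precise
meaning of the normalized weight (\ref{weight}) for functionals of the path on
$[0,t]$.

\begin{lemma}\label{measure}
For $\e,t>0$ there is a unique complex measure $\mu_\e$ of finite total
variation on the continuous paths $\xi:[0,t]\to\R^d$, $\xi_0=0$, such that for
real step functions $g_a$
$$
\int e^{i\int g_a\,d\xi^a}d\mu_\e
=\exp\Big(-\frac12\sum_{a=1}^d\iint c^a_\e(s-s')g_a(s)g_a(s')\,ds\,ds'\Big).
$$
It is carried by $3/4$-H\"older paths, and each $\xi^a_s$ has all exponential
moments with respect to $|\mu_\e|$.
\end{lemma}

\begin{proof}
A finite measure is determined by its Fourier transform. For existence,
products, conjugation and scaling reduce us to $d=\eta=\e=1$. For $g$
supported in $[0,t]$ put $Q_j(g)=\int\hat c_j|\hat g|^2d\om/2\pi$.

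The form $Q_1$ is equivalent to the squared norm of $H^{-\al/2}(\R)$. The upper
bound is clear. If the lower bound failed, there would be unit vectors $g_n$
with $Q_1(g_n)\to0$, converging weakly to some $g$. Since the supports are
bounded, $\hat g_n\to\hat g$ locally uniformly. The part of the norm coming
from $|\om|\ge1$ tends to zero, so $g\ne0$. But $Q_1(g)=0$ and $\hat c_1>0$
away from $0$, a contradiction.

Also $Q_2(g)\le C\|g\|^2_{H^{-\al}}$. On a bounded interval the embedding of
$H^{-\al/2}$ into $H^{-\al}$ has singular values $O(j^{-\al/2})$. Hence $Q_2$
is diagonal in a $Q_1$-orthonormal basis $e_j$ of the completion, with
eigenvalues $0\le\beta_j\le Cj^{-\al}$. In particular $\sum\beta_j^2<\infty$.

Let $P$ be the real Gaussian law with covariance $Q_1$. For
$1/2<\beta<\min(\al,1)$ we have $\hat c_1\le C|\om|^{-\beta}$, so
$Q_1(1_{[0,h]})\le Ch^{1+\beta}$. By Kolmogorov's criterion $P$ is carried by
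$3/4$-H\"older paths. The variables $z_j=\int e_j\,d\xi$ are independent and
standard normal. Put
$$
\rho_j=(1+i\beta_j)^{-1/2}\exp\frac{i\beta_jz_j^2}{2(1+i\beta_j)} .
$$
Then $\int\rho_je^{ixz_j}dP=e^{-(1+i\beta_j)x^2/2}$. Each $\rho_j$ lies in some
$L^p(P)$ with $p>1$, and $\int|\rho_j|^2dP=(1-\beta_j^2)^{-1/2}$ when
$\beta_j<1$. The martingale $\prod_{j\le n}\rho_j$ therefore converges in some
$L^p(P)$ with $p>1$. Its limit is the required density, and H\"older's
inequality gives the exponential moments.
\end{proof}

By uniqueness the measures for different $t$ are consistent.

\section{Quantum equivalence principle}\label{principle}

The regularized evolution operator is now an absolutely convergent integral of
vectors in $\Hh$:
\begin{equation}\label{U}
U_\e(t)\Psi=\int V_{0,t}[\xi]\Psi\;d\mu_\e(\xi).
\end{equation}
The question is what happens to it as $\e\to0$.

1. Let $\tilde q$ be the Hilbert transform of the function $q$ in (\ref{q}),
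$$
\tilde q(\om)=\frac1\pi\,\mbox{p.v.}\!\int\frac{q(\lambda)}{\om-\lambda}\,d\lambda
=2\int_0^\infty c_2(s)\sin\om s\,ds ,
$$
where the last expression fixes its continuous version. The answer depends on
the inequality
\begin{equation}\label{K}
|\tilde q(\om)|\le\sqrt{q(\om)(1-q(\om))}\qquad\mbox{for all }\om .
\end{equation}

\begin{theorem}
{\bf A.} Suppose that the damping satisfies (\ref{K}). Then the following
hold in every external field.

(i) $\|U_\e(t)\|\le1$ for all $\e,t>0$.

(ii) For $\Psi\in\Hh$ and $\Phi\in C_c^\infty$, as $\e\to0$,
$$
\langle\Phi,U_\e(t)\Psi\rangle-\langle\Phi,\Psi\rangle
+i\int_0^t\langle H\Phi,U_\e(s)\Psi\rangle\,ds\to0 .
$$

(iii) Let $\D\subset C_c^\infty$ be an $H$-invariant subspace such that $H|_\D$
is essentially self-adjoint in the closure $\overline\D$. Then for every
$\Psi\in\overline\D$
$$
U_\e(t)\Psi\to e^{-itH}\Psi
$$
in norm, uniformly for bounded $t$. More generally, for $0<t_1<\dots<t_k\le t$
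and bounded operators $A_j$ preserving $\overline\D$,
$$
\int V_{0,t_1}A_1V_{t_1,t_2}\cdots A_kV_{t_k,t}\Psi\,d\mu_\e\to
e^{-it_1H}A_1e^{-i(t_2-t_1)H}\cdots A_ke^{-i(t-t_k)H}\Psi .
$$

\noindent{\bf B.} Suppose that the damping violates (\ref{K}), and let
$\eta_{11}=1$. For every $t>0$ there are a smooth $U(2)$ gauge field and a
smooth matrix potential $W\ge0$ on flat $\R^d$, with $H$ essentially
self-adjoint on $C_c^\infty$, and a state $\Psi\in\Hh$ such that
$$
\limsup_{\e\to0}\|U_\e(t)\Psi\|=\infty .
$$
If also $d\ge2$, $\eta_{22}=1$ and $\int_0^1\gamma(\om)\om^{-2}d\om<\infty$,
one can take $W=0$.
\end{theorem}

Part A is proved in Section~\ref{conv} and part B in Section~\ref{div}.

2. For power laws the criterion can be decided completely.

\begin{corollary}
The damping $|\om|^\al$ satisfies (\ref{K}) for $1/2<\al\le1$. No damping with
growth exponent $\al>1$ satisfies it. For $\gamma=|\om|^\al$ with $\al>1$, and
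$\eta_{11}=\eta_{22}=1$, divergence occurs already in a gauge field without
potential.
\end{corollary}

\begin{proof}
For $\al\le1$ there is a probability measure $\nu$ on $(0,\infty)$ with
$$
q(\om)=\frac1{1+|\om|^{2\al}}=\int\frac{y}{y+\om^2}\,d\nu(y).
$$
It is the point mass at $1$ if $\al=1$. For $\al<1$ the Stieltjes
representation of $1/(1+x^\al)$ gives the density
$\pi^{-1}y^{\al-1}\sin\pi\al\,/\,|1+y^\al e^{i\pi\al}|^2$. Consequently
$$
\tilde q=\int\frac{\sqrt y\,\om}{y+\om^2}\,d\nu,\qquad
1-q=\int\frac{\om^2}{y+\om^2}\,d\nu ,
$$
and (\ref{K}) is the Cauchy--Schwarz inequality.

For any damping introduce the Hermitian extension of $c|_{s>0}$,
\begin{equation}\label{w}
w(s)=c_1(s)+i\,\mbox{sgn}(s)\,c_2(s),\qquad
\hat w(\om)=2\re\int_0^\infty c(s)e^{-i\om s}ds=\hat c_1+\tilde q .
\end{equation}
Since $\hat c_1$ is even and $\tilde q$ is odd, {\em (\ref{K}) is equivalent
to $\hat w\ge0$}. If $\al>1$, then $\hat c$ is integrable, $c$ is continuous,
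and $c_2(0)=\int q\,d\om/2\pi>0$. So $w$ jumps at $0$. Under (\ref{K}) we would
have $0\le\hat w\le2\hat c_1\in L^1$, and $w$ could have no jump. The last
assertion follows from part B.
\end{proof}

For $\al=1$ there is equality in (\ref{K}) at every frequency. The damping
term is then proportional to $\int|\om|^3|\hat\xi|^2d\om$, which has the form
of the number of photons radiated by a dipole. The case $\al=2$ is damping by
$\int|\ddot\xi|^2ds$.

3. Let us apply part A to a curved space $\X$ carrying a gauge field.

(a) Let $\X$ be any complete Riemannian manifold, $\N$ its frame bundle (or a
spin cover of it), and $X_a$ the Levi-Civita horizontal fields. Let $E$ be the
pulled-back gauge bundle tensored with a finite-dimensional unitary spin
representation, and let $\D$ consist of the equivariant sections. The fibres
of $\N$ are compact, so $\overline\D$ is the usual space of square-integrable
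wave functions on $\X$. On it
$$
H=-\tfrac12g^{\mu\nu}\nabla_\mu\nabla_\nu+W .
$$
This operator is essentially self-adjoint for every smooth potential $W$ on
$\X$ that is bounded below \cite{BMS}. Hence (\ref{U}) converges to the
Schr\"odinger evolution with no scalar curvature term. No bound on the
curvature or on the gauge field is needed.

(b) In indefinite signature the same development gives (i) and (ii) on
$L^2(\N;E)$, where for $W=0$ the operator $-2H$ is the horizontal wave
operator. If this operator is essentially self-adjoint, (iii) holds too. The
limit then commutes with Lorentz transformations of the frame, although
$\mu_\e$ is not Lorentz invariant.

(c) In indefinite signature the lift of a scalar wave function to the full
frame bundle is not square integrable. To treat such functions, choose an
orthogonal splitting of $T\X$ into timelike and spacelike parts. Let $\N$ be
the bundle of adapted frames, whose fibres are compact, and let $X_a$ be the
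standard horizontal fields of any connection on it. Take
$$
W=\eta^{ab}\big(\tfrac14X_a\dv X_b+\tfrac18\dv X_a\dv X_b\big).
$$
Expanding (\ref{BH}) gives $H=\frac12\eta^{ab}\nabla_{X_a}^*\nabla_{X_b}$. This
operator preserves the lifted sections. Its quadratic form on them is
$\frac12\int g^{\mu\nu}\langle\nabla_\mu\psi,\nabla_\nu\psi\rangle$, so there
$H=-\frac12\Box$ with $\Box=g^{\mu\nu}\nabla_\mu\nabla_\nu$. Thus
$U_\e(t)\to e^{it\Box/2}$ on wave functions over $\X$ whenever $\Box$ is
essentially self-adjoint.

Whenever (iii) applies, (i) also justifies the integration over proper time:
for $\mbox{Im}\,z<0$,
$$
\int_0^\infty e^{-izt}\,U_\e(t)\Psi\,dt\to-i(H+z)^{-1}\Psi .
$$

4. The closest earlier result is that of \cite{DMM}. It concerns compact Lie
groups, with states and insertions that are finite sums of eigenfunctions.
Statement (a) allows every complete manifold, every state, bounded insertions,
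spin and gauge fields. Fukushima \cite{Fukushima} proved convergence of time
slicing on all compact manifolds, but that scheme uses the Van Vleck
determinant and produces DeWitt's term. Oscillatory integrals for analytic
Abelian potentials in flat space were constructed in \cite{ACM}. The
continuous-time regularization of Daubechies and Klauder \cite{DK} also uses
true measures, on paths in phase space.

Three limits of the present result should be stated. It does not decide the
convergence of the undamped polygonal integrals of \cite{DMM}. In (c) the
connection generally has torsion and a compensating potential is used;
convergence for scalar wave functions under the Levi-Civita development of a
general Lorentzian space-time is not proved. Finally, part B produces one bad
field, and a damping that violates (\ref{K}) may still work in particular
fields.

\section{Convergence of the path integral}\label{conv}

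Under (\ref{K}) the integral over $\mu_\e$ is a vacuum expectation in an
auxiliary Fock space. This is the influence functional idea of Feynman and
Vernon \cite{FeynmanVernon}, read backwards. To handle the unbounded $B_a$
uniformly in $\e$, we treat the auxiliary field as an operator-valued rough
path. Fix $t$, and write $h=s'-s$ for $0\le s<s'\le t$. Constants may depend
on $t$.

1. We begin with a version of the a priori estimate for unbounded rough
drivers \cite{BG,DGHT}. Let $M\ge1$ be self-adjoint on a Hilbert space, and put
$\|\phi\|_j=\|M^j\phi\|$. A {\em driver of size $L$} is a pair of operator
families such that, for $s<r<s'$,
$$
Z^1_{s,s'}=Z^1_{s,r}+Z^1_{r,s'},\qquad
Z^2_{s,s'}=Z^2_{s,r}+Z^2_{r,s'}+Z^1_{s,r}Z^1_{r,s'},
$$
and $\|Z^n_{s,s'}\phi\|_j\le Lh^{n/2}\|\phi\|_{j+n}$ for integers $j\ge0$ with
$j+n\le3$.

\begin{lemma}\label{apriori}
Let $u_s$, with $s$ in an interval, be contractions from this space into a
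Hilbert space. Put $R_{s,s'}=u_{s'}-u_s(1+Z^1_{s,s'}+Z^2_{s,s'})$. If
\begin{equation}\label{rem}
\|R_{s,s'}\phi\|\le Ah^{3/2}\|\phi\|_3
\end{equation}
holds with some finite $A$, then it holds with a constant depending only on
$L$.
\end{lemma}

\begin{proof}
Let $A$ be the best constant. Put $\theta=\min(1,1/(4L))$ and
$\lambda=\theta h^{-1/2}$. Split $\phi$ into its spectral parts with
$M\le\lambda$ and $M>\lambda$. Use (\ref{rem}) on the first part and
$\|u_s\|\le1$ on the second:
\begin{align*}
\|(u_{s'}-u_s)\phi\|&\le
\big(2\lambda^{-1}+Lh^{1/2}+Lh\lambda+Ah^{3/2}\lambda^2\big)\|\phi\|_1,\\
\|(u_{s'}-u_s-u_sZ^1_{s,s'})\phi\|&\le
\big(2\lambda^{-2}+Lh^{1/2}\lambda^{-1}+Lh+Ah^{3/2}\lambda\big)\|\phi\|_2 .
\end{align*}
With $C=2\theta^{-2}+2L\theta^{-1}$, the two brackets are at most
$(C+A\theta)h^{1/2}$ and $(C+A\theta)h$. If $r$ is the midpoint of $[s,s']$,
then
$$
R_{s,s'}=R_{s,r}+R_{r,s'}+(u_r-u_s-u_sZ^1_{s,r})Z^1_{r,s'}+(u_r-u_s)Z^2_{r,s'} .
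$$
Hence $A\le2^{-3/2}\big(2A+2L(C+A\theta)\big)\le\frac5{4\sqrt2}A+LC$. Since
$5<4\sqrt2$, this bounds $A$.
\end{proof}

The scales will come from relatively compact smooth domains $O\subset\N$. Let
$\Lambda_O^6\ge1$ be the operator on $L^2(O;E)$ associated with the inner
product of $H^3_0(O;E)$. It has compact resolvent. The spaces $H_0^1$ and
$H_0^2$ are interpolation spaces between $L^2$ and $H^3_0$
(\cite[Ch.~1, Theorem 11.6]{LM}, with a partition of unity). So the domain of
$\Lambda_O^j$ is $H^j_0(O;E)$ for $j=0,1,2,3$. A first-order operator with
smooth coefficients on $\N$ maps $H_0^{j+1}$ boundedly into $H_0^j$.

2. Next we approximate the field. Let $K\subset\N$ be compact. Choose
$\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ near $K$, and a smooth
$\zeta\ge0$ whose zero set is $K$. The {\em localized field} is obtained by
the replacements
$$
X_a\to\chi X_a,\qquad W\to\chi W-i\ell\chi\zeta\qquad(\ell>0).
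$$
Its operators $V^{\rm loc}$ are contractions. A curve that starts in $K$ and
leaves it spends positive time in $\{\chi\zeta>0\}$. A curve that stays in $K$
does not feel the replacements. Therefore, for each $\xi$, strongly,
\begin{equation}\label{loc}
\lim_{K\uparrow\N}\ \lim_{\ell\to\infty}1_KV^{\rm loc}_{s,s'}[\xi]=V_{s,s'}[\xi].
\end{equation}

Until further notice the field is a localized one, and we omit the
superscript. Take $O\supset\mbox{supp}\,\chi$. Let $P_m$ be the spectral
projection of $\Lambda_O$ on $[1,m]$, extended by zero to $\Hh$, and put
$B^m_a=P_mB_aP_m$ for $a=0,\dots,d$. These operators have finite rank, and they
are bounded from $H_0^{j+1}$ to $H_0^j$ uniformly in $m$ for $j\le2$. They are
skew-adjoint for $a\ge1$ and dissipative for $a=0$. Their ordered exponentials
$V^m_{s,s'}[\xi]$ are therefore contractions.

\begin{lemma}\label{galerkin}
For each $3/4$-H\"older path, $V^m_{r,r'}[\xi]\to V_{r,r'}[\xi]$ strongly.
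\end{lemma}

\begin{proof}
Both operators are the identity on sections supported outside $O$, so it
suffices to take $\Psi\in C_c^\infty(O)$. The first two iterated integrals
$Z^{m,1},Z^{m,2}$ of $\sum B^m_a\,d\xi^a$ form a driver for $\Lambda_O$ whose
size is independent of $m$. For each $m$, the family $u_s=V^m_{r,s}$ satisfies
(\ref{rem}) by the matrix form of (\ref{young}). By Lemma~\ref{apriori} the
constant is independent of $m$.

The sections $\phi_s=V_{s,r'}\Psi$ are bounded in $C^3$ and supported in a
fixed compact subset of $O$. Let $Z^1,Z^2$ be the iterated integrals of
$\sum B_a\,d\xi^a$; then $Z^2_{s,s'}\phi_{s'}=O(h^{3/2})$. From
$\phi_s=V_{s,s'}\phi_{s'}$, (\ref{young}) and (\ref{rem}) we get
$$
\|u_{s'}\phi_{s'}-u_s\phi_s\|\le Ch^{3/2}
+\sum_{n=1,2}\|(Z^{m,n}_{s,s'}-Z^n_{s,s'})\phi_{s'}\| .
$$
The last sum tends to zero as $m\to\infty$. Adding over $N$ equal subintervals
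of $[r,r']$ gives $\limsup_m\|V^m_{r,r'}\Psi-V_{r,r'}\Psi\|\le CN^{-1/2}$ for
every $N$.
\end{proof}

Together with (\ref{loc}), this also proves that the integrand of (\ref{U}) is
measurable.

3. Fix contractions $A_0,\dots,A_k$ of $\Hh$ and times $0=t_0<\dots<t_k$. For
$t_k\le s\le t$ put
\begin{equation}\label{G}
G_s[\xi]=A_0V_{0,t_1}A_1\cdots A_kV_{t_k,s},\qquad
G_\e(s)=\int G_s[\xi]\,d\mu_\e .
\end{equation}
Define $G^m_s$ and $G^m_\e(s)$ in the same way from $V^m$. By
Lemma~\ref{galerkin} and dominated convergence, $G^m_\e(s)\to G_\e(s)$
strongly.

For integrable kernels $\kappa^1,\dots,\kappa^d$ on $\{0<r<r'<t\}$ consider the
Wick series
\begin{equation}\label{wick}
S^m_s[\kappa]=\sum_{n\ge0}\frac1{n!}\sum_{a_1,\dots,a_n=1}^d
\int\limits_{0<r_j<r_j'<s}\ \prod_{j=1}^n\kappa^{a_j}(r_j,r_j')\;
\Pi_{a_1\dots a_n}(r,r')\,dr\,dr' .
\end{equation}
Here $\Pi$ is the time-ordered product $G^m_s$ for the constant path $\xi=0$,
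with $B^m_{a_j}$ inserted at each of the times $r_j$ and $r_j'$. The $n$th term
has norm at most $(C_m\|\kappa\|_{L^1})^n/n!$. So the series is norm continuous
in $\kappa\in L^1$, uniformly in $s$. We claim that
\begin{equation}\label{wickid}
G^m_\e(s)=S^m_s[\kappa]\quad\mbox{for}\quad\kappa^a(r,r')=c^a_\e(r'-r).
\end{equation}

To see this, replace $\xi$ by its dyadic polygonal interpolation. The
exponential moments of Lemma~\ref{measure} allow us to integrate the Dyson
series term by term. Wick's rule then gives (\ref{wick}), with
$c^a_\e(r'-r)$ replaced by its averages over dyadic squares. As the mesh tends
to zero, these averages converge in $L^1$. The polygons converge in the
H\"older norm of exponent $2/3$, so the integrands converge, and they are
contractions. This proves (\ref{wickid}). Condition (\ref{K}) has not been used
so far.

4. Now assume (\ref{K}), that is, $\hat w\ge0$. Let $\F$ be the boson Fock
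space over $L^2(\R;\C^d)$, with vacuum $\Omega$ and number operator $\hat N$.
For $\delta>0$ and $a=1,\dots,d$ define one-particle vectors and fields by
$$
f_a(s)=\Big(\frac{\hat w(\eta_{aa}\e\om)\,e^{-\delta\om^2}}{2\pi}\Big)^{1/2}
e^{i\om s}\,{\bf e}_a,\qquad
\varphi^a(s)={\sf a}(f_a(s))+{\sf a}^*(f_a(s)),
$$
and put $\varphi^0=1$. Then
$\langle\Omega,\varphi^a(r)\varphi^b(r')\Omega\rangle=\delta^{ab}w^a_\delta(r'-r)$
for $a,b\ge1$, where $w^a_\delta$ is a Gaussian mollification of
$\e^{-1}w(\eta_{aa}s/\e)$. Thus $\|w^a_\delta\|_{L^1}\le\|c\|_{L^1}$, and
$w^a_\delta\to c^a_\e$ in $L^1(0,\infty)$ as $\delta\to0$.

On $\Hh\otimes\F$ let $I(s)=\sum_{a=0}^dB^m_a\otimes\varphi^a(s)$. Its Dyson
series ${\cal V}_{s,s'}$ converges on finite-particle vectors, the $n$th term
being $O(C^n/\sqrt{n!})$. We have
$\partial_s{\cal V}_{s,s'}\phi=-I(s){\cal V}_{s,s'}\phi$, and $I(s)$ is
dissipative, so ${\cal V}_{s,s'}$ is a contraction. Put
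$$
u^m_s=A_0{\cal V}_{0,t_1}A_1\cdots A_k{\cal V}_{t_k,s}.
$$
By Wick's theorem the vacuum expectation of $u^m_s$, as an operator on $\Hh$,
is $S^m_s[w_\delta]$. By (\ref{wickid}) we can choose $\delta=\delta_m\to0$ so
that it is within $1/m$ of $G^m_\e(s)$ for all $s$. By weak compactness there
is a subnet along which $u^m_s$ converges weakly, for every $s$, to a
contraction $u_s$. Its vacuum expectation is $G_\e(s)$. Therefore
\begin{equation}\label{contr}
\|G_\e(s)\|\le1 .
\end{equation}

5. We next expand $u_s$ over a short time. For $a,b=0,\dots,d$ put
$$
Y^a=\int_s^{s'}\varphi^a(r)\,dr,\qquad
Y^{ab}=\iint_\Delta\varphi^a(r)\varphi^b(r')\,dr\,dr',
$$
where $\Delta=\{s<r<r'<s'\}$. The maps $F_ag=\int g(r)f_a(r)\,dr$ on $L^2(\R)$
satisfy $\|F_a\|^2\le\|\hat w\|_\infty$, and they make sense for $\delta=0$ as
well. Normal ordering gives the following description for $a,b\ge1$.
\begin{itemize}
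\item $Y^a$, $Y^{a0}$ and $Y^{0a}$ are the fields of the vectors obtained by
applying $F_a$ to the functions $1$, $s'-r$ and $r-s$ on $[s,s']$.
\item $Y^{ab}$ is the constant $\delta^{ab}\int_0^h(h-r)w^a_\delta(r)\,dr$ plus
four normal-ordered quadratic terms. Their kernels are obtained by applying
$F_a$ and $F_b$, or their conjugates, to the two variables of $1_\Delta$. So
they have Hilbert--Schmidt norm at most $Ch$.
\end{itemize}
Also $Y^0=h$ and $Y^{00}=h^2/2$. A normal-ordered term of degree $n\le2$
changes the particle number by at most $n$. It is bounded relative to
$(\hat N+1)^{n/2}$ by a constant times the Hilbert--Schmidt norm of its kernel.
It follows that
$$
Z^{m,1}=\sum_aB^m_a\otimes Y^a,\qquad
Z^{m,2}=\sum_{a,b}B^m_aB^m_b\otimes Y^{ab}
$$
form a driver for $M=\Lambda_O\otimes(\hat N+1)^{1/2}$, of size independent of
$m$, $\delta$ and $\e$.

Iterate the equation $u^m_{s'}\phi=u^m_s\phi+\int_s^{s'}u^m_rI(r)\phi\,dr$
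three times. This gives (\ref{rem}) with a finite constant for each $m$, and
Lemma~\ref{apriori} makes the constant independent of $m$. The maps $F_a$
converge strongly as $\delta\to0$, so the kernels above converge in
Hilbert--Schmidt norm. Hence $Z^{m,n}\phi\to Z^n\phi$ whenever
$\|\phi\|_3<\infty$, where $Z^n$ is built from the $B_a$ with $\delta=0$.
Passing to the weak limit, we obtain (\ref{rem}) for $u_s$ and $Z^1,Z^2$.

The constant still depends on the localization. A second application of
Lemma~\ref{apriori} removes this dependence. Fix $\Psi\in C_c^\infty$ and a
relatively compact smooth domain $O_0$ containing its support, and consider
only $K\supset O_0$. Restrict $u_s$ to $L^2(O_0;E)\otimes\F$. Since
$H_0^3(O_0)\subset H_0^3(O)$, estimate (\ref{rem}) holds with a finite constant
in the scale of $\Lambda_{O_0}\otimes(\hat N+1)^{1/2}$. The $B_a$ are local
operators, and on $O_0$ they coincide with those of the original field. So
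$Z^1,Z^2$ form a driver in this scale, of size independent of the localization
and of $\e$. Thus
\begin{equation}\label{step0}
\big\|u_{s'}(\Psi\otimes\Omega)-u_s(1+Z^1+Z^2)(\Psi\otimes\Omega)\big\|
\le C_\Psi h^{3/2},
\end{equation}
with $C_\Psi$ independent of $\e$, of the localization and of the $A_j$.

Now let $\e\to0$. The function $\hat w$ is bounded and continuous, and
$\hat w(0)=\hat c_1(0)=0$. Hence $F_a\to0$ strongly. The functions to which the
$F_a$ are applied range over relatively compact subsets of $L^2(\R)$ and
$L^2(\R^2)$. So the one- and two-particle components of
$(Z^1+Z^2)(\Psi\otimes\Omega)$ tend to zero uniformly in $s,s'$. For the vacuum
component we use $\int_0^\infty c=i/2$:
$$
\Big|\int_0^h(h-r)c^a_\e(r)\,dr-\frac{ih}2\eta_{aa}\Big|
\le\int_0^\infty\min(t,\e r)|c(r)|\,dr\to0 .
$$
Consequently
$(1+Z^1+Z^2)(\Psi\otimes\Omega)\to(1-ihH-\frac12h^2W^2)\Psi\otimes\Omega$,
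uniformly in $s,s'$. Projecting (\ref{step0}) on the vacuum and enlarging
$C_\Psi$, we get
\begin{equation}\label{step}
\|G_\e(s')\Psi-G_\e(s)(1-ihH)\Psi\|\le C_\Psi h^{3/2}+\varrho_\Psi(\e),
\qquad\lim_{\e\to0}\varrho_\Psi(\e)=0 .
\end{equation}

The right side of (\ref{step}) does not depend on the localization or on the
$A_j$. Replace each $A_j$ by $A_j1_K$, and apply (\ref{loc}) and dominated
convergence at fixed $\e$. Then (\ref{contr}) and (\ref{step}) hold for the
original field, to which we now return. In particular (i) is proved.

6. Put
$$
D_\e(s)\Psi=G_\e(s)\Psi-G_\e(t_k)\Psi+i\int_{t_k}^sG_\e(r)H\Psi\,dr .
$$
Add (\ref{step}) over $N$ equal subintervals of $[t_k,s]$. To compare the
resulting Riemann sum with the integral, use (\ref{contr}) and (\ref{step})
for $H\Psi$. This gives
$\|D_\e(s)\Psi\|\le CN^{-1/2}+N\varrho_\Psi(\e)+t\varrho_{H\Psi}(\e)$ for every
$N$. Hence
\begin{equation}\label{D}
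\sup_s\|D_\e(s)\Psi\|\to0\qquad(\Psi\in C_c^\infty).
\end{equation}

The adjoint of $V_{0,s}[\xi]$ is the operator $V$ for the reversed path
$r\mapsto\xi_{s-r}-\xi_s$ and the potential $-W$. The measure $\mu_\e$ on
$[0,s]$ is invariant under this reversal, and its complex conjugate is the
measure for $-\eta$. So $U_\e(s)^*$ is the integral (\ref{U}) for $(-\eta,-W)$,
whose Hamiltonian is $-H$. Applying (\ref{D}) to it, with $k=0$, $A_0=1$ and
the test section $\Phi$, proves (ii).

For (iii), write $H$ also for the closure of $H|_\D$. By (\ref{contr}) the
operators $D_\e(s)$ are uniformly bounded with respect to the graph norm. So
(\ref{D}) extends to the domain of $H$, uniformly on compact subsets of it.
Let $\Psi$ be in the domain of $H^2$, and put $\Psi_r=e^{-i(s-r)H}\Psi$. Since
$\dot\Psi_r=iH\Psi_r$, Fubini's theorem gives
$$
G_\e(s)\Psi-G_\e(t_k)e^{-i(s-t_k)H}\Psi
=D_\e(s)\Psi-\int_{t_k}^sD_\e(r)\dot\Psi_r\,dr .
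$$
The right side tends to zero uniformly in $s$. By (\ref{contr}) and density,
the left side does so for every $\Psi\in\overline\D$. For $k=0$ this is the
first claim of (iii). For $k\ge1$, the operator $G_\e(t_k)$ is an integral
(\ref{G}) with one insertion fewer, multiplied on the right by $A_k$. Induction
on $k$ completes the proof of part A. \qed

\section{Divergence of the path integral}\label{div}

If (\ref{K}) fails, then $\hat w(\om_0)<0$ for some $\om_0$. We shall see that
a two-level system tuned to $\om_0$ has a negative decay rate. The limit used
for this is van Hove's weak coupling limit; compare \cite{Davies}.

1. Take $\e=1$, $\N=\R^d$, $E=\C^2$ and the constant field
$$
B_1=\partial_1+ig\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
B_2=\partial_2+i\begin{pmatrix}p&0\\0&p+b\end{pmatrix},\quad
W=\begin{pmatrix}|\om|&0\\0&|\om|+\om\end{pmatrix},
$$
with $B_a=\partial_a$ for $a>2$. For the first assertion of part B we shall
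have $p=b=0$, and the second direction is not needed. For the second assertion
we shall have $\om=0$.

The operator $U_1(T)$ is a Fourier multiplier with a continuous symbol. Its
norm is at least $|a_g|$, where $a_g$ is the upper left entry of the symbol at
zero momentum. That symbol is given by the Wick series (\ref{wick}) for the
matrices above.

For real $f$ write ${\cal C}[f]=\iint c(r-r')f(r)f(r')\,dr\,dr'$, and put
$\sigma(u)={\cal C}[1_{[0,u]}]$. Note that $\re{\cal C}\ge0$. Suppose that $B_1$
is inserted at the pairs of times $r_j$ and $r_j+u_j$. The system is then in
its second state on the set $J$ of times covered by an odd number of the
intervals $[r_j,r_j+u_j]$. Each insertion of $B_2$ contributes the value of
the scalar function $i(p+b1_J)$, and these insertions sum to a Gaussian
factor. Thus
$$
e^{i|\om|T}a_g=\sum_{n\ge0}\frac{(-g^2)^n}{n!}\int\prod_{j=1}^nc(u_j)\;
e^{-i\om|J|-\frac12{\cal C}[p1_{[0,T]}+b1_J]}\,dr\,du ,
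$$
the integral being taken over $r_j>0$, $u_j>0$, $r_j+u_j<T$.

Put $T=\tau/g^2$ and $r_j=y_j/g^2$, and let $g\to0$. For fixed $u_j$ and
distinct $y_j\in(0,\tau)$, the intervals move away from each other and from
the ends of $[0,T]$. Since $c\in L^1$ and $\int c=i$,
$$
|J|\to\sum_ju_j,\qquad
{\cal C}[p1_{[0,T]}+b1_J]-p^2\sigma(T)\to\sum_j\big(2ipb\,u_j+b^2\sigma(u_j)\big).
$$
In both cases of part B the factor $e^{p^2\sigma(T)/2}$ is bounded in $T$. In
the first case $p=0$. In the second,
$\re\sigma(T)\le\frac2\pi\int\hat c_1(\lambda)\lambda^{-2}d\lambda<\infty$.
After multiplication by this factor, the integrands are dominated by a
constant times $\prod|c(u_j)|$, and the terms of the series by a constant times
$(\tau\|c\|_{L^1})^n/n!$. Dominated convergence gives
$$
e^{i|\om|T+p^2\sigma(T)/2}\,a_g\to e^{-\tau\Gamma},\qquad
\Gamma=\int_0^\infty c(u)\,e^{-i(\om+pb)u-b^2\sigma(u)/2}\,du .
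$$

In the first case take $\om=\om_0$. Then $2\re\Gamma=\hat w(\om_0)<0$ by
(\ref{w}). In the second case take $p=\om_0/b$. Then
$2\re\Gamma\to\hat w(\om_0)$ as $b\to0$, and we fix $b$ so small that
$\re\Gamma<0$. In either case, choosing first $\tau$ large and then $g$ small,
we obtain constant fields and times $T_n\to\infty$ with $\|U_1(T_n)\|>n+1$.

2. It remains to combine these fields into one. Put $\e_n=t/T_n$. The
substitution $\xi_s\to\sqrt{\e_n}\,\xi_{s/\e_n}$ carries $\mu_1$ into
$\mu_{\e_n}$. Multiply the $n$th gauge potential by $\e_n^{-1/2}$ and the $n$th
matrix potential by $\e_n^{-1}$. In the resulting constant field there is a
unit vector $\Psi_n\in C_c^\infty$ with $\|U_{\e_n}(t)\Psi_n\|>n+1$.

Choose $l_n$ so that $|\mu_{\e_n}|\{\sup|\xi|>l_n\}<1/2$. For a path with
$\sup|\xi|\le l_n$, the vector $V_{0,t}[\xi]\Psi_n$ depends only on the field
within distance $2l_n$ of the support of $\Psi_n$. Therefore
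$\|U_{\e_n}(t)\Psi_n\|>n$ in every field that agrees with the $n$th constant
field on this neighbourhood.

Translate these neighbourhoods into disjoint closed slabs that are orthogonal
to the $x^1$ axis and tend to infinity. With cutoff functions of $x^1$,
construct a smooth field equal to the $n$th constant field on the $n$th slab.
It has $W\ge0$ in the first case and $W=0$ in the second. In this field
$\|U_{\e_n}(t)\|>n$ for all $n$, and the uniform boundedness principle supplies
the state $\Psi$.

Finally, $H=H'\otimes1+1\otimes H''$. Here $H'=\frac12\nabla^*\nabla+W$ acts on
Euclidean $\R$ in the first case and on Euclidean $\R^2$ in the second, and it
is essentially self-adjoint \cite{BMS}. The operator $H''$ acts in the
remaining variables and has real constant coefficients, so it is essentially
self-adjoint too. Hence so is $H$, and part B is proved. \qed

\end{document}
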